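\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry,hyperref}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Asymptotic behavior for the variational wave equation]{Asymptotic behavior of radial solutions to the variational wave equation in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of radial finite-energy solutions to the variational wave equation $u_{tt}-c(u)\dv(c(u)\nabla u)=0$, from which the Hunter--Saxton equation is derived. The solutions may be arbitrarily large, may have singularities, and may conserve or dissipate energy. In the plane, where the equation is energy critical, every such solution with a limit $u_\infty$ at spatial infinity satisfying $c'(u_\infty)\neq0$ converges in the energy norm to an explicit kink-wave. This kink-wave is given by $c(u)=|x|/t$ on an expanding annulus, and it depends only on $u_\infty$ and the limiting energy. In three dimensions, for compactly supported initial energy, the radiated wave converges to the kink-wave of Hunter and Saxton in the time variable $\log t$. The planar result rests on a rigidity theorem for solutions issuing from a point, and the three-dimensional result on a Morawetz estimate that holds for large data.
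\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the large time behavior of radially symmetric solutions to the variational wave equation
\begin{equation}\label{eq:VW}
u_{tt}-c(u)\dv\big(c(u)\nabla u\big)=0,\qquad x\in\R^d,\quad t>0,\quad d\in\{2,3\}.
\end{equation}
We assume throughout that $c\in C^2(\R)$, that $0<c_{\min}\le c\le c_{\max}$, and that $c'$ and $c''$ are bounded. The main example is $c^2=\alpha\cos^2u+\beta\sin^2u$, where $u$ is the angle of the director of a nematic liquid crystal. Starting from the one-dimensional version of \eqref{eq:VW}, Hunter and Saxton \cite{HS} derived the equation
\begin{equation}\label{eq:HS}
\mathcal U_\tau+\mathcal U\mathcal U_x=-\frac12\int_x^\infty \mathcal U_y^2\di y
\end{equation}
for weak waves that travel in one direction.

Smooth solutions of \eqref{eq:VW} can break down in finite time \cite{GHZ}, even if they are radial and have small energy \cite{HW}. We therefore need a framework in which the energy is a measure. Let $r=|x|$, let $\Phi$ be a primitive of $c$, and put
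\[
g=\frac{c'}{2c^2},\qquad R=u_t+cu_r,\qquad S=u_t-cu_r .
\]
Unless another argument is shown, $c$, $g$ and $\Phi$ are evaluated at $u$. For a smooth radial solution set $a=r^{d-1}R^2$ and $b=r^{d-1}S^2$. The densities of energy, momentum and kinetic energy are
\begin{equation}\label{eq:emk}
e=\frac{a+b}4,\qquad m=\frac{b-a}{4c},\qquad k=\frac e2+\frac{r^{d-1}RS}4 .
\end{equation}
They satisfy the following system with $\dd=\pp=0$:
\begin{align}
\partial_t\big(r^{d-1}u_t/c\big)-\partial_r\big(r^{d-1}cu_r\big)&=-4gk,\label{eq:u}\\
e_t+(c^2m)_r&=-\dd,\label{eq:e}\\
m_t+e_r&=\tfrac{d-1}2\,r^{d-2}RS+\pp.\label{eq:m}
\end{align}
We allow $a$ and $b$ to be measures and we allow energy to be dissipated. The spatial domain is $\{r>r_0\}$, where $r_0=0$ if $d=2$ and $r_0\ge0$ if $d=3$.

\begin{definition}[Admissible solutions]\label{def:adm}
An admissible solution $(u,\mu)$ consists of a function $u\in C((r_0,\infty)\times[0,\infty))$, finite nonnegative measures $\mu(t)$ on $[r_0,\infty)$, and measures $a(t)$, $b(t)$ on $(r_0,\infty)$, with the following properties.
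\begin{enumerate}[(i)]
\item The map $t\mapsto(u_t,u_r)$ is weakly continuous into $L^2(r^{d-1}\di r)$. The maps $t\mapsto\mu(t),a(t),b(t)$ are right-continuous for the vague topology.
\item For every $t$ we have $a\ge r^{d-1}R^2\di r$ and $b\ge r^{d-1}S^2\di r$. With $e,m,k$ defined by \eqref{eq:emk}, $\mu=e$ on $(r_0,\infty)$.
\item There are measures $\dd\ge0$ on $[r_0,\infty)\times(0,\infty)$ and $\pp$ with $|\pp|\le\dd/c_{\min}$ such that \eqref{eq:u}--\eqref{eq:m} hold in the sense of distributions in $r>r_0$, $t>0$. With $\mu$ in place of $e$, Equation \eqref{eq:e} also holds for test functions that are independent of $r$ near $r_0$.
\item If $d=2$ or $r_0>0$, then $\mu(t)(\{r_0\})=0$ for a.e.\ $t$.
\end{enumerate}
The solution is called conservative if $\dd=0$.
\end{definition}

The total energy $\mu(t)([r_0,\infty))$ is nonincreasing, and we denote its limit as $t\to\infty$ by $E_\infty$. The \emph{defect} is the nonnegative measure
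\[
\mathcal D(t)=\mu(t)-\tfrac12(u_t^2+c^2u_r^2)\,r^{d-1}\di r .
\]
If $\mathcal D(t)=0$ for a.e.\ $t$, then $u$ is a weak solution of \eqref{eq:VW} in the usual sense. In that case admissibility means that the local energy inequality holds, and that the error in the momentum balance is dominated by the energy loss. Definition \ref{def:adm} also admits concentrations and oscillations. Every radial datum of finite energy in $\R^2$ or $\R^3$ has a conservative admissible solution; see Proposition \ref{prop:exist}.

The large time behavior of the asymptotic equation \eqref{eq:HS} is well understood. Hunter and Saxton \cite{HS} conjectured that its admissible solutions approach the kink-waves
\begin{equation}\label{eq:HSkink}
\mathcal U_\kappa(x,\tau)=\begin{cases}-\kappa\tau,&x\le-\kappa\tau^2/2,\\ 2x/\tau,&-\kappa\tau^2/2<x<0,\\ 0,&x\ge0.\end{cases}
\end{equation}
Hunter and Zheng \cite{HZ} proved this for a class of dissipative solutions. Gao, Liu and Wong \cite{GLW} proved it for all conservative solutions with bounded data of finite energy, and showed that the limit depends only on the energy. Gao and Liu \cite{GL} treated partially dissipative solutions and a two-component system. These results rely on explicit formulae for the characteristics.

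Equation \eqref{eq:VW} has no such formulae. In one dimension, global conservative solutions are constructed in \cite{BZ,HR} and shown to be unique in \cite{BCZ}; dissipative solutions are studied in \cite{ZZ,BH}. The relation with \eqref{eq:HS}, see \cite{HS,BZZ}, concerns weak waves. In three dimensions small smooth solutions exist almost globally \cite{DCL}, and Lindblad \cite{Li} proved global existence of small radial solutions for the different equation $u_{tt}=c(u)^2\Delta u$. We know of no earlier result that identifies the large time profile of large solutions of \eqref{eq:VW} in two or three dimensions.

Our aim is to show that convergence to a kink-wave determined by the energy is a property of the wave equation \eqref{eq:VW} itself. Consider first $d=2$. The equation and the energy are then both invariant under $u\mapsto u(\lambda r,\lambda t)$, so one expects a self-similar limit. Given $u_\infty\in\R$, write $c_\infty=c(u_\infty)$ and define $v$ and $s$ by
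\begin{equation}\label{eq:v}
v'(h)=-\frac{c'(v(h))}{c(v(h))^3},\qquad v(0)=u_\infty,\qquad s(h)=c(v(h)).
\end{equation}
The function $s$ is nonincreasing. The \emph{kink-wave} of energy $E\ge0$ is
\begin{equation}\label{eq:kink}
U_E(r,t)=\begin{cases}v(E),&r\le s(E)t,\\ v(h),&r=s(h)t,\ 0\le h\le E,\\ u_\infty,&r\ge c_\infty t.\end{cases}
\end{equation}
Its energy measure $\mu_E(t)$ is the image of Lebesgue measure on $(0,E)$ under $h\mapsto s(h)t$. If $c'(u_\infty)\ne0$, then $s$ is strictly decreasing, and the kink-wave is described by
\[
c(U_E)=\frac rt\quad\text{for } s(E)\le\frac rt\le c_\infty,\qquad\quad \int_{v(E)}^{u_\infty}\frac{c(z)^3}{c'(z)}\di z=E .
\]
If $c'(u_\infty)=0$, then $U_E\equiv u_\infty$ and $\mu_E(t)=E\delta_{c_\infty t}$. Our main result is the following.

\begin{theorem}[Asymptotic behavior in the plane]\label{thm:2D}
Let $d=2$, and let $(u,\mu)$ be an admissible solution with $u(r,0)\to u_\infty$ as $r\to\infty$. Put $U=U_{E_\infty}$. Then for every $\delta>0$,
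\begin{equation}\label{eq:unif}
\lim_{t\to\infty}\ \sup_{r\ge\delta t}|u(r,t)-U(r,t)|=0 .
\end{equation}
\begin{enumerate}[(i)]
\item If $c'(u_\infty)\neq0$, then as $t\to\infty$,
\[
\|(u_t-U_t)(t)\|_{L^2(\R^2)}+\|(\nabla u-\nabla U)(t)\|_{L^2(\R^2)}\to0,\qquad \mathcal D(t)([0,\infty))\to0 .
\]
\item If $c'(u_\infty)=0$, then $\mu(t)(\{|r-c_\infty t|>\delta t\})\to0$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

No smallness, additional regularity or rate of decay is assumed, and $c$ need not be monotone. For a conservative solution $E_\infty$ is the initial energy, so the limit can be read off from the data.

\begin{remark}[No scattering]
In case (i) the kink-wave carries all of the remaining energy, and no linear radiation is left. Behind the wave, the director has been rotated by the angle $v(E_\infty)-u_\infty$, which is nonzero if $E_\infty>0$. The limit is thus not a weak wave, and it depends on $c$ over a whole interval. For small $E$ the annulus has width approximately $g(u_\infty)^2E\tau^2$ with $\tau=2\sqrt{c_\infty t}$, which is the quadratic spreading seen in \eqref{eq:HSkink}.
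\end{remark}

Theorem \ref{thm:2D} follows by rescaling from a rigidity theorem. Here Definition \ref{def:adm} is used on the open interval $t>0$.

\begin{theorem}[Solutions issuing from a point]\label{thm:rigid}
Let $d=2$. Let $(u,\mu)$ be a conservative admissible solution for $t>0$, with total energy $E$, such that $u=u_\infty$ and $\mu(t)=0$ in $\{r>c_{\max}t\}$. Then $u=U_E$ and $\mu=\mu_E$.
\end{theorem}

In three dimensions the outgoing wave decays, and the kink-wave \eqref{eq:HSkink} itself appears.

\begin{theorem}[Asymptotic behavior in three dimensions]\label{thm:3D}
Let $d=3$, and let $(u,\mu)$ be an admissible solution such that $u(\cdot,0)=u_\infty$ and $\mu(0)=0$ outside a bounded set. Assume $g_\infty:=g(u_\infty)\neq0$. If $r_0>0$, assume that $u(r_0,t)=u_b$ is constant. Normalize $\Phi(u_\infty)=0$ and set $w=r\Phi(u)$. Then there is $E_*\in[0,E_\infty]$ such that, with
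\[
w_*(r,t)=\frac1{2g_\infty}\,\mathcal U_\kappa(r-c_\infty t,\log t),\qquad \kappa=2g_\infty^2E_*,
\]
the following hold as $t\to\infty$, for all $L>0$ and $r_1>r_0$:
\begin{gather}
\sup_{r\ge c_\infty t-L\log^2t}|w-w_*|=o(\log t),\label{eq:3Dinf}\\
\|w_r-\partial_rw_*\|_{L^2(r_1,\infty)}+\|w_t+c_\infty\partial_rw_*\|_{L^2(r_1,\infty)}+\mathcal D(t)([r_1,\infty))\to0.\label{eq:3DH1}
\end{gather}
Moreover:
\begin{enumerate}[(i)]
\item If $r_0>0$, then \eqref{eq:3DH1} also holds for $r_1=r_0$, and $E_*=E_\infty-\frac12r_0\Phi(u_b)^2$.
\item If $r_0=0$, then $\mu(t)\to(E_\infty-E_*)\delta_0$ vaguely. We have $E_*=E_\infty$ if, in addition, $\mu(t)(\{0\})=0$ for a.e.\ $t$ and $\sup_{r<1,\,t>t_0}|g\Phi|<1/4$ for some $t_0$.
\end{enumerate}
\end{theorem}

In case (i), $\frac12r_0\Phi(u_b)^2$ is the energy of the static solution $\Phi(u)=r_0\Phi(u_b)/r$. So outside a ball, a solution of any size resolves into the static solution and one kink-wave.

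\begin{remark}[Scope]
The proofs use radial symmetry throughout and give no rates. In the whole of $\R^3$, where the equation is energy supercritical, we do not decide whether $E_*<E_\infty$ can occur. We make no claim that admissible solutions are unique; the theorems apply to all of them.
\end{remark}

We comment on the method. The use of an energy measure and of rescaled limits follows \cite{GLW}. Reducing a resolution statement to a rigidity theorem, and proving rigidity at the edge of the support, are ideas from the work of Duyckaerts, Kenig and Merle \cite{DKM} on the semilinear energy-critical wave equation. Virial identities are used to control the energy near the origin, as for radial wave maps \cite{CT,St}. The main new step is Proposition \ref{prop:shell}. Let $H$ be the energy outside radius $r$. A kink-wave satisfies $u=v(H)$ and $R=0$. We construct a functional that measures the failure of these two relations near the front and decays like a power of $t$. It is also scale invariant and bounded, so it vanishes for a solution issuing from a point. One can then remove a kink-wave from the front and repeat the argument.

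The paper is arranged as follows. Section \ref{sec:prelim} contains the preliminary estimates. Theorems \ref{thm:2D} and \ref{thm:rigid} are proved in Section \ref{sec:2D}, and Theorem \ref{thm:3D} in Section \ref{sec:3D}. Appendix \ref{app} constructs admissible solutions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties}
By Definition \ref{def:adm}, $|m|\le e/c$ and $k=\frac12r^{d-1}u_t^2+\frac12\mathcal D$ on $(r_0,\infty)$. The masses of $\dd$ and $\pp$ are finite, because the mass of $\dd$ is the total loss of energy. We write
\[
H(r,t)=\mu(t)((r,\infty)).
\]
Equation \eqref{eq:u} says that the divergence of an $L^2_{loc}$ vector field is a measure. By mollification, it may be multiplied by any continuous $H^1_{loc}$ function, such as a $C^1$ function of $u$, and the product rule applies.

\begin{lemma}[Speed of propagation]\label{lem:speed}
Let $0\le t_0\le t$ and $\rho>r_0$.
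\begin{enumerate}[(i)]
\item $H(\rho+c_{\max}|t-t_0|,t)\le H(\rho,t_0)$. For conservative solutions this also holds for $t<t_0$.
\item If $H(\rho,t_0)=0$ and $u(\cdot,t_0)=u_\infty$ on $(\rho,\infty)$, then $H=0$ and $u=u_\infty$ for $r\ge\rho+c_\infty(t-t_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test \eqref{eq:e} with a nondecreasing function of $r-c_{\max}|t-t_0|$ and use $|c^2m|\le ce$.

For (ii), fix $c_*>c_\infty$. Let $t_*$ be the supremum of the times up to which the conclusion holds with $c_*$ in place of $c_\infty$, and suppose $t_*<\infty$. The conclusion holds at $t_*$. Since $u$ is continuous, $c<c_*$ in a neighborhood of the point $(\rho+c_*(t_*-t_0),t_*)$. By (i), for $t$ slightly larger than $t_*$, any energy to the right of the line $r=\rho+c_*(t-t_0)$ lies in this neighborhood. Testing \eqref{eq:e} with a nondecreasing function of $r-c_*t$ shows that there is none. Hence $u=u_\infty$ there, which is a contradiction. Now let $c_*\downarrow c_\infty$.
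\end{proof}

From here to the end of Section \ref{sec:2D} we take $d=2$. If the energy is at most $E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:holder}
|u(r,t)-u(r',t)|^2\le CH(r,t)\log\frac{r'}r,\qquad |u(r,t)-u(r,t')|^2\le CE\,\frac{|t-t'|}r
\end{equation}
for $r<r'$ and $|t-t'|\le r$. For the second bound, average over $[r,r+|t-t'|]$. Multiplying by $c/r$ shows that \eqref{eq:u} is equivalent to
\begin{equation}\label{eq:R}
R_t-(cR)_r=G:=-\frac{cg}{2r}(a+b)+cgRS+\frac{c}{2r}(R-S).
\end{equation}

\begin{lemma}\label{lem:kink}
The pair $(U_E,\mu_E)$, with $a=0$ and $b=4\mu_E$, is a conservative admissible solution for $t>0$.
\end{lemma}

\begin{proof}
We have $R=0$, and $c(U_E)=s(h)$ on the line $r=s(h)t$. Hence $\mu_E$ and $\mu_E/c$ are both transported with speed $c$, which gives \eqref{eq:e} and \eqref{eq:m}. If $c'(u_\infty)=0$, then \eqref{eq:R} is trivial. Otherwise $S=-1/(gr)$ in the annulus, and the density of $\mu_E$ there is $1/(t|s'|)=1/(4g^2r)=rS^2/4$. Thus $b=rS^2$ and $G=-\frac c{2r}(gb+S)=0$.
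\end{proof}

\subsection{Energy near the origin and compactness}

\begin{lemma}\label{lem:origin}
Let $0\le\vartheta\in C^1_c(0,\infty)$. Every admissible solution with energy at most $E$ satisfies
\[
\int\vartheta(t)\,\mu(t)([0,\delta])\di t\le C(\vartheta,E)\,|\log\delta|^{-1/2},\qquad 0<\delta<1/4 .
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:m} with $\vartheta(t)r\psi(r)$, where $\psi=\min\{n,\log_+(1/r)\}$. This is allowed: an additional cutoff at $r\sim\eta$ produces an error of at most $Cn\int\vartheta\, e((0,2\eta))\di t$, which tends to zero with $\eta$. Since $e+\frac12rRS=2k$, we get
\[
2\iint\vartheta\psi\,k=\iint\vartheta\, r|\psi'|\,e-\iint\vartheta' r\psi\,m-\iint\vartheta r\psi\,\pp\le C .
\]
Let $n\to\infty$, and put $K(r,t)=k(t)((0,r])$ and $N(t)=\int_0^1K(r,t)\di r/r$. We obtain
\begin{equation}\label{eq:dini}
\int\vartheta N\di t\le C,\qquad K(r,t)\le\frac{N(t)}{|\log r|}\quad(0<r<1).
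\end{equation}

Next set $A=\int_0^r(u_t/c)\,r'\di r'$ and $B=\int_{(0,r]}4g\,k$. Then $|A|\le CrK^{1/2}$ and $|B|\le CK$. By \eqref{eq:u}, the distribution $r\Phi_r-A_t-B$ does not depend on $r$. Its average over $\eta<r<2\eta$ tends to zero as $\eta\to0$, so it vanishes. In particular $A\in H^1_{loc}$.

Let $\zeta=\vartheta(t)\chi(r/\delta)$, where $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Multiply $r\Phi_r=A_t+B$ by $\zeta\Phi_r$ and integrate by parts twice:
\[
\iint\zeta r\Phi_r^2=\iint\zeta\Phi_rB+\iint\zeta\Phi_tA_r+\iint A(\zeta_r\Phi_t-\zeta_t\Phi_r).
\]
A cutoff at $r\sim\eta$ now produces an error of at most $C\int\vartheta K(2\eta,t)\di t\to0$. At a fixed time,
\[
\int_0^{2\delta}|\Phi_rB|\di r\le CE^{1/2}\big(K(2\delta,t)N(t)\big)^{1/2}.
\]
Since $\Phi_tA_r=ru_t^2$, the terms with $\Phi_t$ are at most $C\vartheta K(2\delta,t)$ at each time. The term with $\zeta_t$ is $O(\delta)$. By \eqref{eq:dini}, $\iint\zeta r\Phi_r^2\le C|\log\delta|^{-1/2}$. The lemma follows from $e\le2k+\frac12r\Phi_r^2$ and Definition \ref{def:adm}(iv).
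\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $(u_n,\mu_n)$ be admissible solutions for $t>0$ with uniformly bounded energy. Assume that $u_n$ is bounded at one point and that $\dd_n(\{t\ge t_0\})\to0$ for every $t_0>0$. Then a subsequence converges to a conservative admissible solution $(u,\mu)$ for $t>0$ in the following sense. We have $u_n\to u$ locally uniformly in $r,t>0$. For every $t>0$, $\mu_n(t)\to\mu(t)$ vaguely and $(\partial_tu_n,\partial_ru_n)(t)\rightharpoonup(u_t,u_r)(t)$ in $L^2(r\di r)$.
\end{lemma}

\begin{proof}
The locally uniform convergence follows from \eqref{eq:holder}. Pair $r\partial_tu_n/c(u_n)$, $\mu_n$ or $m_n$ with a test function of $r$. By \eqref{eq:u}--\eqref{eq:m}, the result is uniformly Lipschitz in $t$, up to an error whose variation tends to zero. So these quantities, and hence $a_n$ and $b_n$, converge for every $t>0$ along a subsequence, and the limits are continuous in $t$. The inequalities in Definition \ref{def:adm}(ii) follow by weak lower semicontinuity, and (iv) follows from Lemma \ref{lem:origin}.

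It remains to identify the weak limit $\Pi$ of $rR_nS_n$. Equation \eqref{eq:u} holds in the limit with $k=e/2+\Pi/4$. Multiplying \eqref{eq:u} for $u_n$ by $\Phi(u_n)$ and passing to the limit gives
\[
\partial_t(r\Phi u_t/c)-\partial_r(r\Phi cu_r)=\Pi-4g\Phi k .
\]
Multiplying the limit of \eqref{eq:u} by $\Phi(u)$ gives the same identity with $rRS$ in place of the first term on the right. Hence $\Pi=rRS$, and \eqref{eq:u}--\eqref{eq:m} hold in the limit.
\end{proof}

\subsection{A chain rule}
For smooth solutions one has
\[
a_t-(ca)_r=F,\qquad b_t+(cb)_r=-F,\qquad F:=cg(aS-bR)-cRS .
\]
These products need not make sense for admissible solutions. We show that calculations based on them can still be used after mollification, in the spirit of the commutator lemma of DiPerna and Lions \cite{DL}.

Regard $H,u,r,t,a,b,R,S$ as independent variables, and let $c_r$ stand for $cg(R-S)$. For a $C^1$ function $f=f(H,u,r,t)$ define
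\begin{equation}\label{eq:Dpm}
D_-f=f_t-cf_r+\tfrac c2\,b\,f_H+Sf_u,\qquad D_+f=f_t+cf_r-\tfrac c2\,a\,f_H+Rf_u .
\end{equation}
Define $\dv_-$ on expressions $n=f_0+f_1R+f_2a$, and $\dv_+$ on expressions $n=f_0+f_1b$, by linearity and the rules
\begin{gather*}
\dv_\pm1=\pm c_r,\qquad\dv_-R=G,\qquad\dv_-a=F,\qquad\dv_+b=-F,\\
\dv_\pm(fn)=f\dv_\pm n+nD_\pm f .
\end{gather*}

Let a subscript $\eta$ denote convolution in $r$ with a smooth nonnegative kernel of mass one supported in $[-\eta,\eta]$. As an exception, we put $R_\eta=r^{-1/2}(r^{1/2}R)_\eta$ and $S_\eta=r^{-1/2}(r^{1/2}S)_\eta$. Jensen's inequality then gives
\begin{equation}\label{eq:jensen}
rR_\eta^2\le a_\eta,\qquad rS_\eta^2\le b_\eta .
\end{equation}
A superscript $\eta$ means that an expression is evaluated at $(H_\eta,u_\eta,r,t,a_\eta,b_\eta,R_\eta,S_\eta)$.

\begin{lemma}\label{lem:chain}
For a conservative admissible solution and $n$ as above,
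\[
\partial_tn^\eta\pm\partial_r\big(c(u_\eta)n^\eta\big)-(\dv_\pm n)^\eta\longrightarrow0\qquad\text{as }\eta\to0,
\]
in the sense of distributions in $r,t>0$.
\end{lemma}

\begin{proof}
We work on a compact set. Write $\hat c=c(u_\eta)$, and let $o(1)$ denote any term that tends to zero in $L^1$. Let $\varpi(t)$ be the supremum of $\int_{r-\eta}^{r+\eta}(u_t^2+u_r^2)$ over the relevant $r$. It is bounded, and it tends to zero with $\eta$ for each $t$. The oscillation of $u$ on $[r-\eta,r+\eta]$ is $O((\eta\varpi)^{1/2})$. Also $(|u_t|+|u_r|)_\eta=O((\varpi/\eta)^{1/2})$ and $e_\eta=O(1/\eta)$.

Consider a term that is linear in mollifications of $a$ or $b$, or at most quadratic in mollifications of $R$ and $S$, or a product of a mollification of $R$ or $S$ with one of $a$ or $b$. In such a term, we may take a factor $c(u)$, $g(u)$ or a power of $r$ out of the mollification, evaluating it at $(u_\eta,r)$. By the bounds above, the error is at most $C(\varpi+\eta^{1/2})(1+e_\eta)=o(1)$. We also have $(RS)_\eta=R_\eta S_\eta+o(1)$. The only other product we need is
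\begin{equation}\label{eq:ab}
e_\eta^2-m_\eta(c^2m)_\eta=\tfrac14a_\eta b_\eta+o(1).
\end{equation}
To see this, write the left side as a symmetric double integral. The values $c_1,c_2$ of $c$ at the two points enter only through $\frac12(c_1/c_2+c_2/c_1)=1+O(\eta\varpi)$. So the error is $O(\eta\varpi e_\eta^2)=O(\varpi e_\eta)$.

Let $\nabla=(\partial_t,\partial_r)$, $J_e=(e_\eta,(c^2m)_\eta)$ and $J_m=(m_\eta,e_\eta)$. By \eqref{eq:e} and \eqref{eq:m},
\[
\nabla\cdot J_e=0,\qquad\nabla\cdot J_m=\tfrac12(RS)_\eta,\qquad\nabla H_\eta=((c^2m)_\eta,-e_\eta).
\]
In particular $\nabla H_\eta\cdot J_e=0$. Put $J_a=2(J_e-\hat cJ_m)$ and $J_b=2(J_e+\hat cJ_m)$, and let $J_R$ be the mollification of $(R,-cR)$. These fields are locally Lipschitz. Using \eqref{eq:R}, \eqref{eq:ab} and the previous paragraph, we obtain the following table, in which every entry holds up to $o(1)$:
\[
\begin{array}{c|c|c|c|c}
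J&\text{value}&\nabla\cdot J&\nabla H_\eta\cdot J&\nabla u_\eta\cdot J\\ \hline
J_a&a_\eta(1,-\hat c)&F^\eta&\frac12\hat c\,a_\eta b_\eta&a_\eta S_\eta\\
J_b&b_\eta(1,\hat c)&-F^\eta&-\frac12\hat c\,a_\eta b_\eta&b_\eta R_\eta\\
J_R&R_\eta(1,-\hat c)&G^\eta&\frac12\hat c\,R_\eta b_\eta&R_\eta S_\eta\\
(1,-\hat c)&&-(c_r)^\eta&\frac12\hat c\,b_\eta&S_\eta\\
(1,\hat c)&&(c_r)^\eta&-\frac12\hat c\,a_\eta&R_\eta
\end{array}
\]
For example, $\nabla\cdot J_a=-\hat c(RS)_\eta-2c'(u_\eta)\nabla u_\eta\cdot J_m$, and $\nabla u_\eta\cdot J_m=(b_\eta R_\eta-a_\eta S_\eta)/(4\hat c)+o(1)$. The lemma follows by applying the ordinary product and chain rules to $\nabla\cdot(f^\eta J)$ for each row.
\end{proof}

\section{Asymptotic behavior and expansions in the plane}\label{sec:2D}

Let $\mathcal K(u_\infty,E)$ be the set of solutions that satisfy the hypotheses of Theorem \ref{thm:rigid}. It is invariant under $(r,t)\mapsto(\lambda r,\lambda t)$, and it is sequentially compact by Lemma \ref{lem:compact}. In the first two subsections we fix $(u,\mu)\in\mathcal K(u_\infty,E)$ with $E>0$.

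\subsection{Position of the front}

\begin{lemma}\label{lem:front}
We have $\max\operatorname{supp}\mu(t)=c_\infty t$ for all $t>0$. Moreover, for every $\delta\in(0,c_\infty)$ there is $\ve>0$ such that
\begin{equation}\label{eq:thin}
H((c_\infty-\delta)t,t)>3\ve\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(t)=\max\operatorname{supp}\mu(t)$. By Lemma \ref{lem:speed}, $\rho$ is Lipschitz and $\rho(t)\le c_\infty t$. By Definition \ref{def:adm}(iv), $\rho>0$ almost everywhere. Also $u=u_\infty$ for $r>\rho(t)$.

We claim that there are no $t_0$ and $\sigma\in[0,c_\infty)$ such that $\rho(t_0)>0$ and
\begin{equation}\label{eq:wedge}
\rho(t)\le\rho(t_0)+\sigma|t-t_0|\qquad\text{for $t$ near }t_0 .
\end{equation}
Suppose otherwise. Fix $c_*\in(\sigma,c_\infty)$ and put $\psi=(r-\rho(t_0)+\eta-c_*|t-t_0|)_+$. For $t$ near $t_0$, the support of $\psi$ meets that of $\mu$ only within distance $O(\eta)$ of $(\rho(t_0),t_0)$. There $c>c_*$ if $\eta$ is small. So we may test \eqref{eq:m} with $r\psi^2$, cut off away from this set, and we find
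\[
0=\iint 2r\psi\,\big(e-c_*\operatorname{sgn}(t-t_0)\,m\big)+\iint2\psi^2k\ \ge\ \iint2r\psi\,(1-c_*/c)\,e .
\]
Thus $\mu(t)$ vanishes near $\rho(t_0)$ for a.e.\ $t$ near $t_0$, and by continuity for $t=t_0$. This contradicts the definition of $\rho$ and proves the claim.

Taking $\sigma=0$, we see that $\rho$ has no positive local maximum. Since $\rho(0+)=0$, it is nondecreasing. At a point where $\rho>0$ and $\rho$ is differentiable, the claim gives $\rho'\ge c_\infty$. Hence $\rho(t)=c_\infty t$.

If \eqref{eq:thin} fails for every $\ve$, there are times $t_n$ with $H((c_\infty-\delta)t_n,t_n)\to0$. Rescale by $t_n$ and pass to a limit in $\mathcal K(u_\infty,E)$. The limit has $\rho(1)\le c_\infty-\delta$, which contradicts the first assertion.
\end{proof}

\subsection{A monotone functional near the front}
With $v$ as in \eqref{eq:v}, define
\begin{equation}\label{eq:Vq}
V=\tfrac12\big(\Phi(u)-\Phi(v(H))\big),\qquad P=rR,\qquad q=ra+2VP+V^2,\qquad\beta=b+\frac1t .
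\end{equation}
Note that $|V|$ is comparable to $|u-v(H)|$. We also have $q=(P+V)^2+r(a-rR^2)$, so $q^\eta\ge0$ by \eqref{eq:jensen}.

\begin{proposition}\label{prop:shell}
There is $h_0\in(0,E)$ such that, for all $0<t_1<t_2<\infty$,
\[
\lim_{\eta\to0}\int_{t_1}^{t_2}\int_{\{H_\eta<h_0\}}\big(a_\eta+(V^\eta)^2e_\eta\big)\di r\di t=0 .
\]
\end{proposition}

\begin{proof}
We choose large constants $\ell$, $M$, $A$, $\Lambda$ in this order. Then we choose $\delta$ so small that $\Lambda\delta$ is small, and finally $\ve\le\min\{\delta,1/(2\Lambda)\}$ such that \eqref{eq:thin} holds. The constants $C$, $C_i$, $c_i>0$ in Steps 1--4 depend only on the function $c$, and on $\ell$ and $M$ once these have been fixed.

All expressions are evaluated at the mollified variables, and we omit the index $\eta$ until Step 5. We let $t$ range over a compact set and take $\eta$ small. If $r>c_\infty t+\eta$, then $H,V,a,b,R,S$ all vanish, and so do the densities used below. We therefore consider points with $H\le3\ve$ and $r\le c_\infty t+\eta$. At such points \eqref{eq:thin} gives $|r/t-c_\infty|\le2\delta$. By \eqref{eq:holder} and Jensen's inequality, $|u-u_\infty|^2\le C\delta H$. Hence
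\begin{equation}\label{eq:small}
V^2\le C\delta\ve,\qquad|V|+|c-c_\infty|\le C\delta .
\end{equation}
By \eqref{eq:jensen} and \eqref{eq:Vq},
\begin{equation}\label{eq:alg}
|P+V|\le\sqrt q,\qquad t|R|\le C(\sqrt q+|V|),\qquad ta\le C(q+V^2),\qquad|S|\le C(b/t)^{1/2}\le C\beta .
\end{equation}

\smallskip\noindent\textbf{Step 1 (Equations for $V$ and $q$).}
By \eqref{eq:v}, $V_H=g(v(H))$ and $V_u=c/2$. Therefore
\begin{equation}\label{eq:D+V}
D_+V=-\frac c2\,g(v(H))\,a+\frac c2R=-\frac{cV}{2r}+O\Big(\frac{\sqrt q+q+V^2}t\Big),
\end{equation}
and
\begin{equation}\label{eq:D-V}
D_-V=\frac c2(gb+S)-\frac{cV}{2r}+\sigma,\qquad\sigma:=\frac c2\big(g(v(H))-g(u)\big)b+\frac{cV}{2r}.
\end{equation}
Since $g$ is Lipschitz, $|\sigma|\le C|V|\beta$.

Extend $D_-$ to expressions $n=f_0+f_1R+f_2a$ by $D_-n=\dv_-n+c_rn$; it satisfies the Leibniz rule. The definitions of $F$ and $G$ give
\[
D_-P=-\frac{cg}2(a+b)+cgPR-\frac c2(R+S),\qquad D_-(ra)=cgP(a-b)-cPS-ca .
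\]
When we combine these with \eqref{eq:D-V}, the terms with $b$ and $S$ outside $\sigma$ cancel:
\[
D_-q=2(P+V)\sigma+cg\,(Pa-Va+2VPR)-\frac{cq}r .
\]
Since $Rq=Pa+2VPR+RV^2$, it follows that
\begin{equation}\label{eq:q}
\dv_-\frac qr=\frac1r\Big[2(P+V)\sigma+cg\big(Sq-V(a+RV)\big)\Big].
\end{equation}
Now $r(a+RV)=q-V(P+V)$. So \eqref{eq:alg} yields
\begin{equation}\label{eq:qest}
t\,\Big|\dv_-\frac qr\Big|\le C\beta\big(|V|\sqrt q+q\big).
\end{equation}

\smallskip\noindent\textbf{Step 2 (The weight).}
Put
\[
\omega=e^{\Lambda(r/t-c_\infty)},\qquad Z=\omega V^2,\qquad Y=H-\ell Z .
\]
Since $\Lambda\delta$ is small, $\frac12\le\omega\le2$. Also $t|D_+\omega|\le C\Lambda\delta$ and $tD_-\omega\le-\frac12\Lambda c_\infty$. We have $ct/r=1+O(\delta)$, so \eqref{eq:D+V} and \eqref{eq:D-V} give
\begin{equation}\label{eq:Z}
tD_+Z\le-\tfrac14V^2+Cq,\qquad D_-Z\le C|V|\big(b+(b/t)^{1/2}\big)-\frac{\Lambda c_\infty V^2}{2t}.
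\end{equation}
On the other hand, $tD_+H\ge-C(q+V^2)$ and $D_-H=cb/2$. Fix $\ell$ so large that $\ell V^2/4$ absorbs the term $CV^2$. Then, for $\Lambda$ large and $\delta$ small,
\begin{equation}\label{eq:Y}
tD_+Y\ge-Cq,\qquad D_-Y\ge c_1\big(b+V^2/t\big).
\end{equation}

Let $\varphi=(\ve-Y)_+^2$ and $\dot\varphi=2(\ve-Y)_+$, so that $D_\pm\varphi=-\dot\varphi D_\pm Y$. By \eqref{eq:small}, $0\le\ell Z\le\ve$ if $\delta$ is small. Hence
\[
(\ve-H)_+^2\le\varphi\le\ve\dot\varphi,\qquad\text{and}\qquad\varphi=\dot\varphi=0\quad\text{if }2\ve\le H\le3\ve .
\]
We multiply $\varphi$ by a smooth function of $H$ that equals $1$ for $H\le2\ve$ and $0$ for $H\ge3\ve$. This changes nothing at the points under consideration, and it makes $\varphi$ vanish where $H>3\ve$.

\smallskip\noindent\textbf{Step 3 (The incoming density).}
Let $n_1=\varphi\,\omega q/r$. By \eqref{eq:qest} and \eqref{eq:Y},
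\[
t\dv_-n_1\le C\varphi\beta\big(|V|\sqrt q+q\big)-c_2q\Big[\frac{\Lambda\varphi}t+\dot\varphi\Big(b+\frac{V^2}t\Big)\Big].
\]
Since $\dot\varphi/2\ge\varphi/(2\ve)\ge\Lambda\varphi$, this gives
\begin{equation}\label{eq:n1}
t\dv_-n_1\le C_1\varphi\beta\big(|V|\sqrt q+q\big)-c_2\Lambda\varphi\beta q-\frac{c_2}2\,\dot\varphi q\Big(b+\frac{V^2}t\Big).
\end{equation}

\smallskip\noindent\textbf{Step 4 (The outgoing density).}
Let $N=Mb+1/t$ with $M\ge1$, so that $\beta\le N\le M\beta$ and $(b/t)^{1/2}\le M^{-1/2}N$. By \eqref{eq:alg},
\[
t\dv_+N=-MtF+cg(R-S)-\frac1t\le CM\beta\big(\sqrt q+q+|V|\big)+CM^{-1/2}N,
\]
where $C$ does not depend on $M$. Multiply by $Z\le2V^2$ and use $V^2\sqrt q\le|V|(V^2+q)$. If we fix $M$ large and then take $\delta$ small, we get
\[
tZ\dv_+N\le C\big(M\delta(V^2+q)+M^{-1/2}V^2\big)N\le\big(\tfrac18V^2+q\big)N .
\]
Let $n_2=\varphi ZN$. We have $V^2N\le M(b+V^2/t)$, so \eqref{eq:Z} and \eqref{eq:Y} yield
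\begin{equation}\label{eq:n2}
t\dv_+n_2\le-\tfrac18\varphi\beta V^2+C_2\varphi\beta q+C_2\,\dot\varphi q\Big(b+\frac{V^2}t\Big).
\end{equation}

\smallskip\noindent\textbf{Step 5 (Integration in time).}
Fix $A=2C_2/c_2$. Then the terms with $\dot\varphi$ cancel in the sum of $A$ times \eqref{eq:n1} and \eqref{eq:n2}. By Young's inequality, for $\Lambda$ large,
\begin{equation}\label{eq:lyap}
t\,(A\dv_-n_1+\dv_+n_2)\le-\tfrac1{16}\varphi\beta(V^2+q).
\end{equation}
Define
\[
L_\eta(t)=\int(An_1+n_2)^\eta\di r,\qquad Q_\eta(t)=\int\big(\varphi\beta(V^2+q)\big)^\eta\di r .
\]
Then $0\le L_\eta\le C_3Q_\eta$. Also $L_\eta\le C_3$, because $q/r\le2a+2V^2/r$, the energy is bounded, and the integrand is supported in $|r/t-c_\infty|\le2\delta$. Here $C_3$ is independent of $t$ and $\eta$. Lemma \ref{lem:chain} and \eqref{eq:lyap} show that
\[
\limsup_{\eta\to0}\int\Big(-\theta'L_\eta+\frac{\theta\,Q_\eta}{16t}\Big)\di t\le0\qquad\text{for all }0\le\theta\in C_c^1(0,\infty).
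\]
Take $\theta=t^\gamma\theta_0(t)$ with $\gamma=1/(32C_3)$. Here $\theta_0$ increases from $0$ to $1$ on $[t_0,2t_0]$, equals $1$ on $[2t_0,t_2]$, and then decreases to $0$. Then $-\theta'L_\eta\ge-\theta Q_\eta/(32t)-C_3t^\gamma(\theta_0')_+$, and so
\[
\limsup_{\eta\to0}\int_{2t_0}^{t_2}t^{\gamma-1}Q_\eta\di t\le32C_3(2t_0)^\gamma .
\]
Letting $t_0\to0$ gives $\int_{t_1}^{t_2}Q_\eta\di t\to0$. Put $h_0=\ve/2$. Where $H<h_0$ we have $\varphi\ge\ve^2/4$, and $a+V^2e\le C\beta(V^2+q)$ by \eqref{eq:alg}. The proposition follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Call $h\in[0,E]$ \emph{good} if, for all $t>0$,
\[
u=U_h\ \text{ on }\{r\ge s(h)t\},\qquad\mu=\mu_h\ \text{ on }\{r>s(h)t\},\qquad b\ge4\mu_h .
\]
By Lemma \ref{lem:speed}, $h=0$ is good. An increasing limit of good numbers is good.

\smallskip\noindent\textbf{Step 1 (If $E>0$, the number $h_0$ in Proposition \ref{prop:shell} is good).}
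For $0<h<h_0$ let $y(h,t)=\sup\{r:H(r,t)>h\}$. By Lemma \ref{lem:front}, $(c_\infty-\delta)t\le y(h,t)\le c_\infty t$. Let $f\in C_c(0,h_0)$ and $I(h)=\int_0^hf$. Then
\[
\int_0^\infty I(H(r,t))\di r=\int f(h)\,y(h,t)\di h .
\]
We have $\partial_tH_\eta=(ce)_\eta-\frac12(ca)_\eta$ and $|c(u_\eta)-s(H_\eta)|\le C|V^\eta|$. Recall also that $e_\eta=-\partial_rH_\eta$. So Proposition \ref{prop:shell} gives
\[
\frac{\di}{\di t}\int I(H_\eta)\di r=\int f(H_\eta)\,s(H_\eta)\,e_\eta\di r+o(1)=\int f(h)s(h)\di h+o(1)
\]
in $L^1_{loc}(0,\infty)$. Let $\eta\to0$ and use $y(h,0+)=0$. We obtain $\int fy\di h=t\int fs\di h$ for all $t>0$. Since $y$ is monotone in $h$ and $s$ is continuous, $y(h,t)=s(h)t$ for $0<h<h_0$.

It follows that $\mu=\mu_{h_0}$ on $\{r>s(h_0)t\}$, and that
\[
\mathbf 1_{\{H_\eta<h_0\}}\,e_\eta=-\partial_r\min\{H_\eta,h_0\}\longrightarrow\mu_{h_0}.
\]
Since $\mathbf 1_{\{H_\eta<h_0\}}a_\eta\to0$, we conclude that $b\ge4\mu_{h_0}$. This holds for a.e.\ $t$, and by continuity for all $t$.

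Finally, for fixed $t$ and all but countably many $h$, the equation $H_\eta(r,t)=h$ implies $|r-y(h,t)|\le\eta$. Changing variables to $h=H_\eta$, we see that
\[
\int_{\{H_\eta<h_0\}}(V^\eta)^2e_\eta\di r\longrightarrow\frac14\int_0^{h_0}\big(\Phi(u(s(h)t,t))-\Phi(v(h))\big)^2\di h .
\]
By Proposition \ref{prop:shell} and continuity, $u(s(h)t,t)=v(h)$ for $0\le h\le h_0$ and $t>0$. So $h_0$ is good.

\smallskip\noindent\textbf{Step 2 (Removing a kink-wave).}
Let $h$ be the largest good number. Set
\[
\tilde u=u-U_h+v(h),\qquad\tilde\mu=\mu-\mu_h,\qquad\tilde a=a,\qquad\tilde b=b-4\mu_h .
\]
The measures $\tilde\mu,\tilde a,\tilde b$ are nonnegative and supported in $\{r\le s(h)t\}$, where $\tilde u=u$. The measure $\mu_h$ is supported in $\{r\ge s(h)t\}$, where $U_h=u$. The gradients of $\tilde u$ and $U_h$ live on disjoint sets. Hence every term of \eqref{eq:u}--\eqref{eq:m} for $(u,\mu)$ is the sum of the corresponding terms for $(\tilde u,\tilde\mu)$ and $(U_h,\mu_h)$. By Lemma \ref{lem:kink}, $(\tilde u,\tilde\mu)\in\mathcal K(v(h),E-h)$.

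If $h<E$, Step 1 applied to $(\tilde u,\tilde\mu)$ gives a good number $h_0>0$ for that solution. Since \eqref{eq:v} is autonomous, $h+h_0$ is then good for $(u,\mu)$, which is a contradiction. Thus $h=E$, $\tilde\mu=0$ and $\tilde u\equiv v(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2D}]
Let $\lambda_n\to\infty$ and $u_n(r,t)=u(\lambda_nr,\lambda_nt)$, with the measures rescaled so that their masses are preserved. We have $u_n(r,0)\to u_\infty$ for $r>0$. Also $\dd_n(\{t\ge t_0\})=\dd(\{t\ge\lambda_nt_0\})\to0$ for $t_0>0$. By \eqref{eq:holder} and Lemma \ref{lem:compact}, a subsequence converges to a conservative admissible solution for $t>0$.

By Lemma \ref{lem:speed}(i), $\mu_n(t)((c_{\max}t+\rho,\infty))\le H(\lambda_n\rho,0)\to0$ for every $\rho>0$. So the limit has energy $E_\infty$, supported in $\{r\le c_{\max}t\}$. It is constant outside this cone, and the constant is $u_\infty$ by the second bound in \eqref{eq:holder}. By Theorem \ref{thm:rigid}, the limit is $(U,\mu_{E_\infty})$. Hence the whole sequence converges.

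We now evaluate at the rescaled time $t=1$. We get uniform convergence on $\delta\le r/t\le L$ for every $L$. For $r\ge Lt$, \eqref{eq:holder} gives $|u(r,t)-u(r,0)|\le CL^{-1/2}$. This proves \eqref{eq:unif}. Part (ii) follows from $\mu_n(1)\to E_\infty\delta_{c_\infty}$ and the convergence of the total masses.

If $c'(u_\infty)\ne0$, then $(\partial_tu_n,c(u_n)\partial_ru_n)(1)$ converges weakly in $L^2(r\di r)$ to $(U_t,c(U)U_r)(1)$. Half the squared norm of the limit equals $E_\infty$. Half the squared norm of the $n$-th term is $E_\infty+o(1)-\mathcal D(\lambda_n)([0,\infty))$. Therefore the defect tends to zero and the convergence is strong. Since $c(u_n)\to c(U)$ pointwise and boundedly, $\partial_ru_n(1)$ also converges strongly. The norms are scale invariant, so (i) follows.
\end{proof}

\section{Asymptotic behavior in three dimensions}\label{sec:3D}

In this section we assume the hypotheses of Theorem \ref{thm:3D}. Let $E$ be the initial energy. By Lemma \ref{lem:speed}, there is $\rho_0$ such that $u=u_\infty$ and $\mu(t)=0$ for $r>\rho_0+c_\infty t$. By the Cauchy--Schwarz inequality,
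\begin{equation}\label{eq:strauss}
|\Phi(u(r,t))|\le(2E/r)^{1/2}.
\end{equation}

\subsection{A Morawetz estimate for large data}
Put $\psi=ru_t=w_t/c$, $\Gamma=w_r$, $\mathcal D_a=a-r^2R^2$ and $\mathcal D_b=b-r^2S^2$. On $(r_0,\infty)$ define
\[
\tilde e=e+\partial_r\Big(\frac{r\Phi^2}2\Big)=\frac{\psi^2+\Gamma^2}2+\frac{\mathcal D_a+\mathcal D_b}4,\qquad
\tilde m=m-\frac{\Phi\psi}c=-\frac{\psi\Gamma}c+\frac{\mathcal D_b-\mathcal D_a}{4c}.
\]
Then $\tilde e(t)$ has mass at most $E$, and
\begin{equation}\label{eq:tilde}
|\tilde m|\le\frac{\tilde e}c,\qquad0\le k\le\tilde e,\qquad k-\frac{\tilde e}2=\frac{\psi^2-\Gamma^2}4,\qquad\tilde e-c\tilde m\ge\frac{(\psi+\Gamma)^2}2 .
\end{equation}
Equation \eqref{eq:u} and the identity $w_{rt}=w_{tr}$ become
\begin{equation}\label{eq:psi}
(\psi/c)_t-\Gamma_r=-\frac{4gk}r,\qquad\Gamma_t=(c\psi)_r .
\end{equation}
Multiplying the first of these by $\Phi$ gives
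\[
(\Phi\psi/c)_t=\frac{\psi^2}r+\Phi\Gamma_r-\frac{4g\Phi k}r .
\]
We also have $\partial_r^2(r\Phi^2/2)=\Phi\Gamma_r+r\Phi_r^2$ and $rRS=\psi^2/r-r\Phi_r^2$. So \eqref{eq:e} and \eqref{eq:m} become
\begin{equation}\label{eq:tildelaws}
\tilde e_t+(c^2\tilde m)_r=-\dd,\qquad\tilde m_t+\tilde e_r=\frac{4g\Phi k}r+\pp .
\end{equation}
The multiplier behind the second identity is the classical one of Morawetz \cite{Mo}. What matters here is that the nonlinear term is bounded by $Cr^{-3/2}\tilde e$, however large the solution is.

Fix a smooth nondecreasing function $\chi$ that vanishes near $r_0$ and equals $1$ for large $r$.

\begin{lemma}\label{lem:mor}
For every $r_1>r_0$ we have
\begin{equation}\label{eq:mor}
\int_0^\infty\int_{r>r_1}r^{-3/2}\,\tilde e<\infty .
\end{equation}
As $t\to\infty$, $\tilde e(t)\to0$ on compact subsets of $(r_0,\infty)$, and $\int\chi\tilde e(t)$ converges to a limit $E_*$ that does not depend on $\chi$. Statements (i) and (ii) of Theorem \ref{thm:3D} about $E_*$ and $\mu$ hold.
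\end{lemma}

\begin{proof}
By \eqref{eq:strauss}, $|4g\Phi/r|\le\frac12\Lambda r^{-3/2}$ for some $\Lambda>0$. The bounded function
\[
\phi(r)=\Big(1-\frac{r_0}r\Big)e^{-2\Lambda/\sqrt r}
\]
vanishes at $r_0$ and satisfies $\phi'\ge\Lambda r^{-3/2}\phi$. Test the second equation in \eqref{eq:tildelaws} with $\phi$; a cutoff near $r_0$ is removed as in Lemma \ref{lem:origin}. Since $k\le\tilde e$, we get $\frac12\iint\phi'\tilde e\le CE$. This proves \eqref{eq:mor}. If $r_0>0$, then $\phi'(r_0)>0$, so \eqref{eq:mor} also holds for $r_1=r_0$.

By \eqref{eq:mor} and the first equation in \eqref{eq:tildelaws}, $\int\chi\tilde e(t)$ has bounded variation on $[0,\infty)$, so it converges. If $\chi$ is replaced by a function with compact support in $(r_0,\infty)$, this quantity is also integrable in time, so its limit is zero. Hence $E_*$ does not depend on $\chi$.

Let $r_0>0$, and give $\tilde e(t)$ the atom $\mu(t)(\{r_0\})$ at $r_0$. Since $\Phi(u(r_0,t))$ is constant, the first equation in \eqref{eq:tildelaws} holds for test functions that are constant near $r_0$. The preceding argument and Definition \ref{def:adm}(iv) show that $\tilde e(t)([r_0,r_1])\to0$ for every $r_1$. The total mass of $\tilde e(t)$ is $\mu(t)([r_0,\infty))-\frac12r_0\Phi(u_b)^2$. This gives the formula for $E_*$ in (i).

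Let $r_0=0$. We have $|w|\le(2Er)^{1/2}$, and $w_r\to0$ in $L^2_{loc}(0,\infty)$. So $w\to0$ locally uniformly. Therefore, for every $r_1>0$,
\[
H(r_1,t)=\tilde e(t)((r_1,\infty))+\frac{w(r_1,t)^2}{2r_1}\longrightarrow E_* .
\]
This proves that $E_*\le E_\infty$ and $\mu(t)\to(E_\infty-E_*)\delta_0$. Finally, suppose that $4|g\Phi|\le\theta<1$ for $r<1$ and $t>t_0$. Test the second equation in \eqref{eq:tildelaws} with a compactly supported function that equals $r$ on $(0,1)$. Together with \eqref{eq:mor}, this gives $\int_{t_0}^\infty\tilde e(t)((0,1))\di t<\infty$. Since $\mu(t)((0,1))\le\tilde e(t)((0,1))$, we get $E_*=E_\infty$ if $\mu(t)(\{0\})=0$ for a.e.\ $t$.
\end{proof}

\begin{lemma}\label{lem:out}
As $t\to\infty$, we have $\int\chi\,(\tilde e-c\tilde m)\to0$. Moreover, there is $L_0$ such that
\begin{equation}\label{eq:confine}
\tilde e(t)\big(\{r\ge c_\infty t-L_0\log^2t\}\big)\to E_* .
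\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:tildelaws},
\[
\frac{\di}{\di t}\int r\chi\tilde m=\int(\chi+r\chi')\,\tilde e+\int4g\Phi\chi k+\int r\chi\,\pp .
\]
By Lemma \ref{lem:mor} and \eqref{eq:strauss}, the first two terms together tend to $E_*$. The time integral of the last term over $(0,t]$ is $o(t)$, since $\pp$ is finite and supported in $\{r\le\rho_0+c_\infty t\}$. Hence $\frac1t\int r\chi\tilde m\to E_*$, which can be written as
\[
\int\chi\Big[\Big(1-\frac r{ct}\Big)\tilde e+\frac r{ct}\,(\tilde e-c\tilde m)\Big]\to0 .
\]
Compact sets carry no energy in the limit, $c\to c_\infty$ uniformly as $r\to\infty$, and $r\le\rho_0+c_\infty t$ on the support of $\tilde e$. So both terms have integral at least $-o(1)$, and both integrals tend to zero. It follows that
\begin{equation}\label{eq:half}
\int_{r\le c_\infty t/2}\chi\,\tilde e\to0,\qquad\int\chi\,(\tilde e-c\tilde m)\to0 .
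\end{equation}

Put $\sigma=\rho_0+c_\infty t-r$. Since $w=0$ for $\sigma\le0$, we have
\begin{equation}\label{eq:wbound}
|w|\le(2E\sigma_+)^{1/2}.
\end{equation}
Thus there is $K$ such that $|c-c_\infty|\le K\sqrt{\sigma_+}/t$ for $r\ge c_\infty t/4$. For large $t_1$ and $t\ge t_1$ let
\[
\zeta=\chi_0\Big(\sqrt{\sigma_+}-\frac K2\log\frac t{t_1}-\sqrt{\rho_0+c_\infty t_1/2}\Big).
\]
Here $\chi_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. If $t_1$ is large, $\zeta$ is supported in $\{r\ge c_\infty t/4\}$. We have $\zeta_r\ge0$ and $\zeta_t=-(c_\infty-K\sqrt{\sigma_+}/t)\zeta_r$. On the support of $\zeta$, the speed $c_\infty-K\sqrt{\sigma_+}/t$ lies in $[0,c]$. Hence $\tilde m\zeta_t+\tilde e\zeta_r\ge0$. By \eqref{eq:tildelaws}, \eqref{eq:mor} and \eqref{eq:half},
\[
\int\zeta\tilde m(t)\ge\int\zeta\tilde m(t_1)-o(1)=\frac{E_*}{c_\infty}-o(1)
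\]
as $t_1\to\infty$, uniformly in $t\ge t_1$. Fix $L_0>K^2/4$. For fixed $t_1$ and large $t$, the support of $\zeta$ lies in $\{r\ge c_\infty t-L_0\log^2t\}$. Since $\tilde m\le\tilde e/c$, we obtain \eqref{eq:confine}.
\end{proof}

\subsection{The Hunter--Saxton limit}

\begin{proof}[Proof of Theorem \ref{thm:3D}]
For large $\lambda$ introduce variables $X\in\R$ and $T>0$ by
\[
t=e^{\lambda T},\qquad r=c_\infty t+\lambda^2X .
\]
Put $W_\lambda(X,T)=w(r,t)/\lambda$, and let $\nu_\lambda(T)$ be the image of $\chi\tilde e(t)$ under $r\mapsto X$. The map $f\mapsto\lambda f$ is an isometry from $L^2(\di r)$ to $L^2(\di X)$, and $\partial_XW_\lambda=\lambda\Gamma$.

\smallskip\noindent\textbf{Step 1 (The limiting system).}
From \eqref{eq:psi} and \eqref{eq:tildelaws} we get the exact identities
\begin{align}
(\partial_t+c_\infty\partial_r)\Big(\Gamma-\frac{c_\infty\psi}c\Big)&=\partial_r\Big(\frac{c^2-c_\infty^2}c\,\psi\Big)+\frac{4c_\infty gk}r,\label{eq:A}\\
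(\partial_t+c_\infty\partial_r)(\tilde e+c_\infty\tilde m)&=-\partial_r\big((c^2-c_\infty^2)\tilde m\big)+\frac{4c_\infty g\Phi k}r-\dd+c_\infty\pp.\label{eq:B}
\end{align}
In the new variables $\partial_t+c_\infty\partial_r=(\lambda t)^{-1}\partial_T$ and $\partial_r=\lambda^{-2}\partial_X$. The following statements hold uniformly on compact subsets of $\R\times(0,\infty)$, as $\lambda\to\infty$.
\begin{itemize}
\item By \eqref{eq:wbound}, $W_\lambda$ is bounded. Hence $r/t\to c_\infty$ and $t(c-c_\infty)/\lambda=2g_\infty W_\lambda+o(1)$.
\item By Lemma \ref{lem:out} and \eqref{eq:tilde}, at each time $\psi+\Gamma\to0$ in $L^2(\di r)$. Likewise $k-\tilde e/2$ and $c_\infty\tilde m-\tilde e$ tend to zero in total variation.
\item By \eqref{eq:mor}, the space-time mass of the last three terms in \eqref{eq:B} tends to zero.
\end{itemize}
Consequently, \eqref{eq:A} and \eqref{eq:B} show that $\partial_XW_\lambda$ and $\nu_\lambda$ are weakly equicontinuous in $T$, up to errors that tend to zero. Recall that $\partial_XW_\lambda$ is bounded in $L^2_{loc}$ at each time, and that $W_\lambda=0$ for $X\ge\rho_0/\lambda^2$. So every sequence $\lambda\to\infty$ has a subsequence along which $W_\lambda\to W$ locally uniformly and $\nu_\lambda(T)\to\nu(T)$ vaguely for every $T>0$.

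Put $\mathcal U=2g_\infty W$ and $\bar\nu=4g_\infty^2\nu$. Passing to the limit in \eqref{eq:A} and \eqref{eq:B}, we obtain
\begin{equation}\label{eq:limit}
\mathcal U_{XT}+(\mathcal U\mathcal U_X)_X=\tfrac12\bar\nu,\qquad\bar\nu_T+(\mathcal U\bar\nu)_X=0,\qquad\bar\nu\ge\mathcal U_X^2\di X .
\end{equation}
Here $\mathcal U$ is continuous and vanishes for $X\ge0$. By \eqref{eq:confine}, $\bar\nu(T)$ has mass $4g_\infty^2E_*=2\kappa$ and is supported in $[-L_0T^2,0]$.

\smallskip\noindent\textbf{Step 2 (Identification of the limit).}
Integrating the first equation in \eqref{eq:limit} gives $\mathcal U_T+\mathcal U\mathcal U_X=-\frac12\bar\nu((X,\infty))$. To the left of the support of $\bar\nu(T)$, $\mathcal U$ is a function of $T$ alone, with derivative $-\kappa$. This function is $O(T)$ by the Cauchy--Schwarz inequality, so it equals $-\kappa T$.

For $T\ge T_0>0$ and $\eta>0$, consider the curve
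\[
\gamma(T)=-L_0T_0^2-\frac\kappa2(T^2-T_0^2)-\eta(T-T_0).
\]
Suppose that $\bar\nu(T)$ vanishes to the left of $\gamma(T)$. Then $\mathcal U(\gamma(T),T)=-\kappa T>\gamma'(T)$, and $\mathcal U>\gamma'$ holds nearby. As in Lemma \ref{lem:speed}(ii), the second equation in \eqref{eq:limit} shows that $\bar\nu$ vanishes to the left of $\gamma$ for all $T\ge T_0$. Letting $\eta,T_0\to0$, we find that $\bar\nu(T)$ is supported in $[-\kappa T^2/2,0]$.

We now use the calculation of the $\dot H^1$ error from \cite{GLW}:
\[
\int_{-\kappa T^2/2}^0\Big(\mathcal U_X-\frac2T\Big)^2\di X\le2\kappa-\frac4T\cdot\kappa T+\frac4{T^2}\cdot\frac{\kappa T^2}2=0 .
\]
Hence $\mathcal U=\mathcal U_\kappa$, and the convergence holds without passing to a subsequence.

\smallskip\noindent\textbf{Step 3 (Conclusion).}
Take $\lambda=\log t$ and $T=1$. The locally uniform convergence of $W_\lambda(\cdot,1)$ is \eqref{eq:3Dinf}. We have $\|\partial_rw_*\|_{L^2}^2=E_*$, and the weak convergence of $\partial_XW_\lambda(\cdot,1)$ gives $\int\Gamma\,\partial_rw_*\di r\to E_*$. Since $\int\chi(\psi+\Gamma)^2\to0$, we also have $\int\chi\Gamma^2+\int\chi\mathcal D\to E_*$. Therefore
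\[
\int\chi\,(\Gamma-\partial_rw_*)^2\di r+\int\chi\,\mathcal D\to0 .
\]
By \eqref{eq:strauss} and the local decay of $\tilde e$, $w_t+c_\infty\Gamma=c\psi+c_\infty\Gamma$ tends to zero in $L^2(\chi\di r)$. This proves \eqref{eq:3DH1}. If $r_0>0$, we may take $r_1=r_0$, because $\tilde e(t)$ tends to zero up to the boundary. The remaining statements were proved in Lemma \ref{lem:mor}.
\end{proof}

\appendix
\section{Existence of admissible solutions}\label{app}

The next proposition shows that Definition \ref{def:adm} can be satisfied for all data. It is not used in the proofs above. We do not examine whether the defect of the solution constructed here vanishes, since the theorems apply in either case. The regularization is a radial version of the one studied by Grunert and Reigstad \cite{GR}.

\begin{proposition}\label{prop:exist}
Let $d\in\{2,3\}$ and $r_0=0$. Let $\bar u$ and $\bar u_1$ be radial, with $\nabla\bar u,\bar u_1\in L^2(\R^d)$. Then there is a conservative admissible solution with $u(0)=\bar u$, $u_t(0)=\bar u_1$ and $\mathcal D(0)=0$.
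\end{proposition}

\begin{proof}
On $\ve\le r\le1/\ve$, consider complex unknowns $\mathcal R$, $\mathcal S$ with real parts $R$, $S$, and the system
\begin{align*}
\mathcal R_t-c\mathcal R_r&=\frac{cg}2\big(\mathcal R^2-|\mathcal S|^2\big)+\frac{(d-1)c}{2r}(\mathcal R-S),\\
\mathcal S_t+c\mathcal S_r&=\frac{cg}2\big(\mathcal S^2-|\mathcal R|^2\big)+\frac{(d-1)c}{2r}(R-\mathcal S),\qquad u_t=\frac{R+S}2,
\end{align*}
with $\mathcal R=\mathcal S$ at both ends. Approximate $(\bar u_r,\bar u_1)$ in $L^2(r^{d-1}\di r)$ by functions in $C_c^\infty(\ve,1/\ve)$, keeping $\bar u(1)$ fixed. Use them to define $u$, $R$, $S$ at $t=0$, and take $\operatorname{Im}\mathcal R=\operatorname{Im}\mathcal S=\ve r^{-(d-1)/2}$. The compatibility conditions hold at the corners, so there is a local $C^1$ solution \cite{LY}.

The quantity $z=2cu_r-(R-S)$ satisfies $z_t=cg(R+S)z$, so it vanishes. With $a=r^{d-1}|\mathcal R|^2$ and $b=r^{d-1}|\mathcal S|^2$, one computes
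\[
a_t-(ca)_r=-\big(b_t+(cb)_r\big)=cg(aS-bR)-(d-1)c\,r^{d-2}RS .
\]
This gives \eqref{eq:e} and \eqref{eq:m} with $\dd=\pp=0$, and there is no energy flux at the ends. The real part of the equation for $\mathcal R$ gives \eqref{eq:u}.

Along an incoming characteristic, $\frac{\di}{\di t}H=cb/2$, so $\int b\di t$ is bounded in terms of the energy. Thus $\mathcal R$ solves a Riccati equation whose coefficients are real and bounded in $L^1$ on bounded time intervals. Its solution operator is the M\"obius map of a matrix in a bounded subset of $SL_2(\R)$. The same holds for $\mathcal S$ along outgoing characteristics. The initial values lie in a compact subset of the upper half-plane, and a characteristic is reflected a bounded number of times in bounded time. Hence $\mathcal R$ and $\mathcal S$ stay bounded on bounded time intervals, and so do $u_t$ and $u_r$. The derivatives of $\mathcal R$ and $\mathcal S$ then satisfy a linear system with bounded coefficients. So the solution is global.

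Now let $\ve\to0$. The proof of Lemma \ref{lem:compact} applies in both dimensions and up to $t=0$. It gives a limit with the required data that satisfies Definition \ref{def:adm}(i)--(iii). For $d=2$ we also need (iv). This follows because Lemma \ref{lem:origin} holds uniformly in $\ve$, with two changes in its proof. First, use the multiplier $(r-\ve^2/r)\psi$, which vanishes at $r=\ve$ and adds the nonnegative term $2\psi\ve^2r^{-2}(e-k)$ to $2\psi k$. Second, define $A$ and $B$ by integrating from $r=\ve$, where $u_r=0$.
\end{proof}

\end{document}
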